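\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bw}{\boldsymbol{w}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title[Wigner crystallization in the quantum 1D jellium]{A short proof of Wigner crystallization in the quantum 1D jellium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jansen and Jung (2014) proved that the quantum jellium on the line has a thermodynamic limit which breaks translation symmetry, at every density and positive temperature. We give a short, elementary proof of their theorems, including the locally uniform convergence of all reduced density matrices. It rests on one inequality: removing the walls of the container changes the partition function by at most a constant factor. Neither a transfer operator nor an ergodic theorem is needed.

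\medskip\noindent
Keywords: jellium, Wigner crystal, symmetry breaking, non-colliding paths, renewal equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wigner \cite{W} proposed in 1934 that electrons in a uniform positive background, the jellium, settle on a lattice once their repulsion is strong enough. On the line, where the Coulomb potential is $-|x|$, any strength suffices. For classical particles, Kunz \cite{Ku} and Brascamp and Lieb \cite{BL} found a periodic one-particle density in large ranges of the parameters. Aizenman and Martin \cite{AM} proved symmetry breaking for all parameters; see \cite{AGL,AJJ} for other arguments and for tubes. For quantum particles, low densities were treated in \cite{BL}, and the general case was settled by Jansen and Jung \cite{JJ}.

The proof in \cite{JJ} has four stages. The Krein--Rutman theorem, applied to a transfer operator on path space, gives an infinite system of labeled paths. The ergodic theorem shows that its translates are singular. The reduced density matrices are expanded in signed open loops, a step which is written out for the one-particle matrix. Finally, a tail estimate and Carleman's condition carry the symmetry breaking over to these matrices. Ducatez \cite{D} later used the Birkhoff--Hopf theorem in place of Krein--Rutman in order to treat non-uniform backgrounds. A remark in \cite{JJ} points to a shorter route through \cite{BL} and \cite{AGL}, but that route gives a weaker statement.

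Here we obtain the full theorems of \cite{JJ} without these four stages. As in \cite{BL,JJ}, the electrons are represented by independent Gaussian loops, conditioned to stay in order between two walls. We show by a few lines of induction that the walls cost only a constant factor in probability (Lemma~\ref{lem:walls}). This has two consequences.
\begin{itemize}
\item Up to a constant factor, any block of consecutive electrons may be detached from the rest of the system. The barycenter of a detached block is exactly Gaussian, because the ordering involves only differences. So the barycenter of a long block is pinned to a lattice, and this is the symmetry breaking.
\item Any lattice point has a uniformly positive probability of cutting the system into two independent neutral systems. The resulting renewal equation gives the thermodynamic limit.
\end{itemize}
We treat all reduced density matrices at once by first tracing out the exterior of an interval, a step in which no signs appear. Besides textbook probability, we quote only the formulas of Feynman--Kac and Mehler.

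Several ideas are borrowed. Renewal equations for Coulomb systems go back to Lenard \cite{L}. Closest to our second step is the work of Jansen, Lieb and Seiler \cite{JLS} and Jansen \cite{J} on Laughlin's state on a cylinder. There the renewal structure is algebraic, and \cite{J} obtains the required lower bound by methods of \cite{AJJ}. Our proof that the renewal sequence converges is the classical one of Erd\H{o}s, Feller and Pollard \cite{EFP}, which is short in our situation. The separation of the center of mass in a quadratic potential is well known \cite{Ko,CL}, and the mean displacement modulo the lattice is also the order parameter of \cite{JJ}. What we add is Lemma~\ref{lem:walls} and the observation that it reduces the whole problem to these elementary tools.

Section~\ref{sec:model} states the theorems, and Section~\ref{sec:tools} collects the tools. Section~\ref{sec:breaking} proves symmetry breaking for the point process, and Section~\ref{sec:rdm} deals with the free energy and the reduced density matrices. The appendix verifies the properties of the Gaussian loops.

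\section{Model and results}\label{sec:model}

Fix a density $\rho>0$ and an inverse temperature $\beta>0$, and put $\lambda=1/\rho$. An interval $[a,b]$ carries a background of density $\rho$ and $N=\rho(b-a)$ electrons, with potential energy
\[
U(\bx)=-\sum_{j<k}|x_j-x_k|+\rho\sum_j\int_a^b|x_j-x|\,\dd x-\frac{\rho^2}{2}\int_a^b\!\!\int_a^b|x-y|\,\dd x\,\dd y .
\]
Let $H=-\frac12\Delta+U$ act on the antisymmetric functions in $L^2([a,b]^N)$, with Dirichlet boundary conditions. The partition function $Z_N=\Tr e^{-\beta H}$ depends on $a,b$ only through $N$. In terms of the antisymmetric integral kernel of $e^{-\beta H}$, the \emph{reduced density matrices} are
\[
\rho_n^{a,b}(\bx;\by)=\frac{N!}{(N-n)!\,Z_N}\int_{[a,b]^{N-n}}e^{-\beta H}(\bx,\bw;\by,\bw)\,\dd\bw .
\]
We set them equal to zero if $n>N$ or if an argument lies outside $[a,b]$. By the \emph{thermodynamic limit} we mean
\begin{equation}\label{eq:limit}
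a\to-\infty,\qquad b\to\infty,\qquad a,b\in\lambda\Z .
\end{equation}
The next three theorems are the main results of \cite{JJ}.

\begin{theorem}[Surface corrections]\label{thm:free}
There are real numbers $f=f(\beta,\rho)$ and $s=s(\beta,\rho)$ such that $-\beta^{-1}\log Z_N=Nf+s+o(1)$ as $N\to\infty$.
\end{theorem}

\begin{theorem}[Reduced density matrices]\label{thm:rdm}\leavevmode
\begin{enumerate}
\item[(i)] For every $n$, the functions $\rho_n^{a,b}$ are continuous. In the limit \eqref{eq:limit} they converge, uniformly on compact subsets of $\R^n\times\R^n$, to a continuous function $\rho_n$.
\item[(ii)] Each $\rho_n$ is unchanged when all its arguments are shifted by $\lambda$. If $\theta\notin\lambda\Z$, then $\rho_n(\bx-\theta;\bx-\theta)\ne\rho_n(\bx;\bx)$ for some $n$ and some $\bx\in\R^n$.
\end{enumerate}
\end{theorem}

Let $\Omega$ be the space of locally finite sets $\omega\subset\R$. It carries the shifts $\tau_\theta\omega=\omega+\theta$ and the topology generated by the maps $\omega\mapsto\sum_{x\in\omega}\varphi(x)$, with $\varphi$ continuous and compactly supported. The function $\rho_N^{a,b}(\bx;\bx)$ is a probability density on increasing $N$-tuples. Write $\mu_{a,b}$ for the corresponding law of the set $\{x_1,\dots,x_N\}\in\Omega$.

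\begin{theorem}[Symmetry breaking]\label{thm:points}
In the limit \eqref{eq:limit}, $\mu_{a,b}$ converges weakly to a probability measure $\mu$ on $\Omega$. If $\theta\in\lambda\Z$, then $\mu\circ\tau_\theta=\mu$. Otherwise $\mu\circ\tau_\theta$ and $\mu$ are mutually singular.
\end{theorem}

The theorems assert no rate of convergence, and we prove none. The spectral methods of \cite{JJ,D} give exponential rates in addition.

\section{Tools}\label{sec:tools}

\subsection{Path integrals}

Measuring lengths in units of $\lambda$ replaces $\beta$ by $\beta/\lambda^2$ and multiplies the potential by $\kappa=\lambda^3$. From now on we therefore take $\rho=\lambda=1$, $a,b\in\Z$ and $H=-\frac12\Delta+\kappa U$. We label the electrons by $j=a+1,\dots,b$ and put $m_j=j-\frac12$. If $a<x_{a+1}<\dots<x_b<b$, then
\[
\sum_{j<k}|x_j-x_k|=\sum_j(2m_j-a-b)x_j,\qquad
\int_a^b|x_j-x|\,\dd x=x_j^2-(a+b)x_j+\tfrac12(a^2+b^2).
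\]
Completing the squares gives Baxter's identity \cite{B},
\begin{equation}\label{eq:baxter}
U(\bx)=\sum_j(x_j-m_j)^2+N/12 .
\end{equation}

Let $E=C([0,\beta])$ with the supremum norm. Inequalities between paths are understood to hold at all times, and numbers are identified with constant paths. Let $W_{xy}$ be the Brownian bridge measure from $x$ to $y$, with total mass $(2\pi\beta)^{-1/2}e^{-(x-y)^2/2\beta}$. Define
\[
\nu_{xy}(\dd\eta)=\frac1c\,e^{-\kappa\int_0^\beta\eta(t)^2\dd t}\,W_{xy}(\dd\eta),\qquad
\nu=\int_\R\nu_{xx}\,\dd x,
\]
where $c^{-1}=2\sinh(\beta\sqrt{\kappa/2})$. We use three standard facts, checked in the appendix.
\begin{enumerate}
\item[(G1)] $\nu$ is the law of a centered Gaussian process.
\item[(G2)] $\nu_{xy}(E)\le Ae^{-\alpha(x^2+y^2)}$ for some $A,\alpha>0$.
\item[(G3)] $\nu(s<\eta<t)>0$ for all real $s<t$.
\end{enumerate}
Under $\P$, let $(\eta_j)_{j\in\Z}$ be independent loops with law $\nu$, and put $\gamma_j=m_j+\eta_j$. The law of $\gamma_j$ is $\int\nu^j_{xx}\,\dd x$, where $\nu^j_{xy}$ is the image of $\nu_{x-m_j,y-m_j}$ under $\eta\mapsto m_j+\eta$. The law of the sequence $(\gamma_j)$ is invariant under the translation $\gamma_j\mapsto\gamma_{j+1}-1$ and under the reflection $\gamma_j\mapsto-\gamma_{1-j}$. Consider the ordering events without and with walls,
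\[
O_{a,b}=\{\gamma_{a+1}<\dots<\gamma_b\},\qquad D_{a,b}=\{a<\gamma_{a+1}<\dots<\gamma_b<b\}.
\]
Denote their probabilities by $q_{b-a}$ and $p_{b-a}$, respectively, with $q_0=p_0=1$.

We quote the Feynman--Kac formula in the following form \cite{S,CZ}. Let $\Lambda\subset\R^N$ be bounded, open and convex, let $V$ be continuous on $\overline\Lambda$, and let $\Delta_\Lambda$ be the Dirichlet Laplacian. Then $e^{-\beta(-\Delta_\Lambda/2+V)}$ has the kernel
\[
(\bx,\by)\mapsto\int \mathbf 1\{\gamma([0,\beta])\subset\Lambda\}\;e^{-\int_0^\beta V(\gamma(t))\dd t}\,\prod_j W_{x_jy_j}(\dd\gamma_j).
\]
This kernel is continuous on $\overline\Lambda\times\overline\Lambda$, vanishes on the boundary, and integrates along the diagonal to the trace.

Antisymmetric functions vanish where two coordinates agree. So restriction to the simplex $\Lambda=\{a<x_{a+1}<\dots<x_b<b\}$ identifies $H$ with $-\frac12\Delta_\Lambda+\kappa U$. By \eqref{eq:baxter} we obtain, for $\bx,\by\in\Lambda$,
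\begin{equation}\label{eq:fk}
Z_N=\bigl(ce^{-\beta\kappa/12}\bigr)^Np_N,\qquad
\rho_N^{a,b}(\bx;\by)=\frac1{p_N}\Bigl(\bigotimes_{j=a+1}^b\nu^j_{x_jy_j}\Bigr)(D_{a,b}).
\end{equation}
In particular, $\mu_{a,b}$ is the law of $\{\gamma_j(0):a<j\le b\}$ under $\P(\,\cdot\mid D_{a,b})$. Moreover, $\rho_N^{a,b}$ is continuous on $\R^N\times\R^N$ with compact support, so every $\rho_n^{a,b}$ is continuous.

\subsection{Removing the walls}

Inserting a wall lowers a probability, and dropping an ordering constraint raises it. By independence,
\begin{equation}\label{eq:mult}
p_mp_n\le p_{m+n}\le q_{m+n}\le q_mq_n .
\end{equation}
Also $p_1>0$ by (G3), so all $p_n$ are positive.

\begin{lemma}[Cost of the walls]\label{lem:walls}
There are $z\in(0,1]$ and $C\ge1$ such that
\[
p_n\le z^n\le q_n\le Cp_n\qquad\text{for all }n\ge0 .
\]
\end{lemma}

\begin{proof}
Choose an integer $r\ge1$ with $\nu(\|\eta\|\ge r-1)\le p_1/4$. The probability $\delta=\P(0<\gamma_1<\dots<\gamma_r<1)$ is positive by (G3), since we may confine each loop to its own subinterval.

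For $n\ge1$, split $O_{0,n}$ into two parts. The part on which $\|\eta_1\|\ge r-1$ or $\|\eta_n\|\ge r-1$ has probability at most $2(p_1/4)q_{n-1}$. On the other part, $1-r<\gamma_1<\dots<\gamma_n<n+r-1$. We now squeeze $r$ further loops into one cell at each end, that is, we also require
\[
-r<\gamma_{1-r}<\dots<\gamma_0<1-r,\qquad n+r-1<\gamma_{n+1}<\dots<\gamma_{n+r}<n+r .
\]
This multiplies the probability by $\delta^2$, and the resulting event lies in $D_{-r,n+r}$. Hence
\[
q_n\le\delta^{-2}p_{n+2r}+\tfrac12p_1q_{n-1}.
\]
Since $p_{n+2r}\ge p_1p_{n-1+2r}$, the ratios $t_n=q_n/p_{n+2r}$ satisfy $t_n\le\delta^{-2}+\frac12t_{n-1}$, so they are bounded. As $q_{n+2r}\le q_n$, the ratios $q_n/p_n$ are bounded too.

Finally, \eqref{eq:mult} gives $p_m^n\le p_{mn}\le q_n^m$, so we may take $z=\sup_{m\ge1}p_m^{1/m}$.
\end{proof}

\subsection{Renewal}

Put $u_n=p_n/z^n$, so that $C^{-1}\le u_n\le1$. We describe the free end of a system with one wall by the measures
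\[
L_n(B)=z^{-n}\,\P(0<\gamma_1<\dots<\gamma_n,\ \gamma_n-n\in B),\qquad B\subset E,\quad n\ge1.
\]
Let $L_0$ be the unit mass at the zero path. By Lemma~\ref{lem:walls}, $L_n(E)\le C$.

\begin{lemma}\label{lem:renewal}
The numbers $u_n$ converge to some $u>0$, and the measures $L_n$ converge in total variation.
\end{lemma}

\begin{proof}
Call $j$ a \emph{cut} if $\gamma_j<j<\gamma_{j+1}$. Define $M_k$ like $L_k$, with the added requirement that none of $1,\dots,k-1$ is a cut. In the event defining $L_n$, let $n-k$ be the last cut among $1,\dots,n-1$, with $k=n$ if there is none. A cut acts as a wall for the loops on both sides, so independence gives
\begin{equation}\label{eq:lastcut}
L_n=\sum_{k=1}^nu_{n-k}M_k .
\end{equation}
Taking total masses, we find $\sum_kM_k(E)\le C^2$. If $u_n\to u$, then dominated convergence shows that $L_n\to u\sum_kM_k$ in total variation. So it remains to prove that $u_n$ converges.

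Evaluate \eqref{eq:lastcut} on the set of negative paths. This gives the renewal equation
\begin{equation}\label{eq:renewal}
u_n=\sum_{k=1}^ng_ku_{n-k}\quad(n\ge1),\qquad\text{with } g_k\ge0,\quad g_1=u_1>0 .
\end{equation}
Put $r_k=1-g_1-\dots-g_k$. Summing \eqref{eq:renewal} over $1,\dots,n$ yields
\begin{equation}\label{eq:sumrule}
\sum_{k=0}^nr_ku_{n-k}=1 .
\end{equation}
The $r_k$ decrease. Their limit is $0$, since otherwise the left side of \eqref{eq:sumrule} would diverge. Thus $\sum_kg_k=1$ and $r_k\ge0$, and \eqref{eq:sumrule} gives $\sum_kr_k\le C$.

Let $\ell=\limsup u_n$, and let $u_{n_i}\to\ell$. The terms with $k\ge2$ in \eqref{eq:renewal} have a sum whose upper limit is at most $(1-g_1)\ell$. Since $g_1>0$, this forces $u_{n_i-1}\to\ell$. By induction, $u_{n_i-k}\to\ell$ for every $k$. Dominated convergence in \eqref{eq:sumrule} now gives $\ell\sum_kr_k=1$. The same argument with the inequalities reversed applies to $\ell=\liminf u_n$. Hence the upper and lower limits agree.
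\end{proof}

\subsection{Local density matrices}

Fix $I=[-R,R]$, and let $a<-R$ and $b>R$. For $1\le k\le N$ and $\bx,\by\in I^k$, put
\[
J_k^{a,b}(\bx;\by)=\frac1{(N-k)!}\int_{(\R\setminus I)^{N-k}}\rho_N^{a,b}(\bx,\bw;\by,\bw)\,\dd\bw ,
\]
and put $J_k^{a,b}=0$ for $k>N$. These are the kernels of the state restricted to $I$. Their diagonals are known as Janossy densities.

\begin{lemma}\label{lem:local}
In the limit \eqref{eq:limit}, each $J_k^{a,b}$ converges uniformly on $I^k\times I^k$. Moreover, $|J_k^{a,b}|\le K^k$ with a constant $K$ independent of $k,a,b$.
\end{lemma}

\begin{proof}
By antisymmetry we may assume that $\bx$ and $\by$ are strictly increasing. Restrict the integral to increasing $\bw$, which cancels the factorial. Let $j-a$ be the number of entries of $\bw$ to the left of $I$. Moving these entries to the front sorts both $(\bx,\bw)$ and $(\by,\bw)$ by the same permutation, so no sign arises.

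Now apply \eqref{eq:fk}. The paths with labels $j+1,\dots,j+k$ run from $\bx$ to $\by$, and all the others are loops. The loops on the left affect the rest only through the last of them, which we write as $j+\xi$. Integrating them out gives $z^{j-a}L_{j-a}(\dd\xi)$. By reflection, the loops on the right give $z^{b-j-k}L_{b-j-k}(\dd\xi')$, where $j+k-\xi'$ is the first of them. If one side has no loops, then $L_0$ supplies the wall. Therefore
\begin{equation}\label{eq:local}
J_k^{a,b}(\bx;\by)=\frac1{z^ku_N}\sum_{j=a}^{b-k}\iint h_j(\xi,\xi';\bx,\by)\,L_{j-a}(\dd\xi)\,L_{b-j-k}(\dd\xi'),
\end{equation}
where
\begin{multline*}
h_j(\xi,\xi';\bx,\by)=\mathbf 1\{j+\xi(0)<-R,\ \ j+k-\xi'(0)>R\}\\
\times\Bigl(\bigotimes_{i=1}^k\nu^{j+i}_{x_iy_i}\Bigr)\bigl(j+\xi<\gamma_{j+1}<\dots<\gamma_{j+k}<j+k-\xi'\bigr).
\end{multline*}
The function $h_j$ does not depend on $a$ or $b$. By (G2),
\[
0\le h_j\le A^k\exp\bigl(-\alpha\dist(m_{j+1},I)^2\bigr),
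\]
and the right side is summable over $j\in\Z$. Together with $L_n(E)\le C$ and $u_N\ge C^{-1}$, this gives the bound $K^k$. By Lemma~\ref{lem:renewal}, each term of \eqref{eq:local} converges uniformly in $\bx,\by$. By dominated convergence, so does the sum.
\end{proof}

\section{Symmetry breaking}\label{sec:breaking}

Let $\sigma^2$ be the variance of $\eta_j(0)$ under $\P$.

\begin{lemma}[Barycenters]\label{lem:bary}
For integers $a\le l<l+n\le b$ and $t>0$,
\[
\P\Bigl(\Bigl|\frac1n\sum_{j=l+1}^{l+n}\eta_j(0)\Bigr|\ge t\Bigm|D_{a,b}\Bigr)\le2C^4e^{-nt^2/2\sigma^2}.
\]
\end{lemma}

\begin{proof}
Call the average $S$. Under $\P$ it is a centered Gaussian variable with variance $\sigma^2/n$. It is uncorrelated with the differences $\eta_{j+1}-\eta_j$, $l<j<l+n$, at all times. By (G1) it is independent of these differences, and they determine the event $O_{l,l+n}$. Since $D_{a,b}\subset O_{a,l}\cap O_{l,l+n}\cap O_{l+n,b}$, we get
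\[
\P\bigl(\{|S|\ge t\}\cap D_{a,b}\bigr)\le\P(|S|\ge t)\,q_{l-a}\,q_n\,q_{b-l-n}.
\]
By Lemma~\ref{lem:walls}, the product of the three $q$'s is at most $C^3z^N\le C^4p_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
\emph{Convergence.} Under $\mu_{a,b}$, the law of $\omega\cap I$ has the density $J_k^{a,b}(\bx;\bx)$ on increasing $k$-tuples, and it gives the remaining mass to the empty set. The increasing $k$-tuples have volume $|I|^k/k!$, so these laws converge in total variation by Lemma~\ref{lem:local}. The limits for different $I$ are consistent, and hence define a probability measure $\mu$ on $\Omega$.

Thus $\mu_{a,b}(G)\to\mu(G)$ for every \emph{local} event $G$, meaning one determined by $\omega\cap I$ for some $I$. Every open set $G\subset\Omega$ is an increasing union of local open sets, so $\liminf\mu_{a,b}(G)\ge\mu(G)$. This is weak convergence. The limit is invariant under $\tau_1$ because $\mu_{a+1,b+1}\circ\tau_1=\mu_{a,b}$.

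\emph{Singularity.} Let $\theta\notin\Z$ and $\eps=\frac12\dist(\theta,\Z)$. For even $n\ge|\theta|$, let $G_n$ be the local event that
\begin{itemize}
\item $\omega$ has at least $n$ points in $[-n,n]$, and
\item any $n$ consecutive points of $\omega$ in $[-2n,2n]$ have their barycenter at distance less than $\eps$ from $\Z$.
\end{itemize}
The configurations $\omega$ and $\omega+\theta$ cannot both lie in $G_n$. Indeed, $n$ consecutive points of $\omega$ in $[-n,n]$ are shifted to consecutive points of $\omega+\theta$ in $[-2n,2n]$, and their barycenter moves by $\theta$. So $(\mu\circ\tau_\theta)(G_n)\le1-\mu(G_n)$, and singularity follows once we show that $\mu(G_n)\to1$.

Let $a\le-3n$ and $b\ge3n$, and condition on $D_{a,b}$. Suppose that $|\eta_j(0)|<n/2$ for every label $j\in(-3n,3n]$. Suppose also that the average of $\eta_j(0)$ over any $n$ consecutive labels in this range is less than $\eps$ in absolute value. Then the $n$ points with labels in $(-n/2,n/2]$ lie in $[-n,n]$. Moreover, $\gamma_{1-3n}(0)<-2n$ and $\gamma_{3n}(0)>2n$, so all points in $[-2n,2n]$ have labels in $(-3n,3n]$. The average of $m_{l+1},\dots,m_{l+n}$ is the integer $l+n/2$. Hence $G_n$ occurs. Applying Lemma~\ref{lem:bary} to single labels and to blocks of length $n$, we obtain
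\[
1-\mu_{a,b}(G_n)\le12\,C^4n\bigl(e^{-n^2/8\sigma^2}+e^{-n\eps^2/2\sigma^2}\bigr).
\]
The same bound holds for $\mu$ because $G_n$ is local, and it tends to $0$ as $n\to\infty$.
\end{proof}

\section{Free energy and reduced density matrices}\label{sec:rdm}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
By \eqref{eq:fk} we have $Z_N=(zce^{-\beta\kappa/12})^Nu_N$, and $u_N\to u>0$ by Lemma~\ref{lem:renewal}. In the original units, this is the claim with
\[
f=\frac1{12\rho}+\frac1\beta\log\Bigl(2\sinh\bigl(\beta\sqrt{\rho/2}\bigr)\Bigr)-\frac1\beta\log z,\qquad s=-\frac1\beta\log u. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rdm}]
(i) Let $\bx,\by\in I^n$. Split the integral defining $\rho_n^{a,b}$ according to the number $m$ of integration variables that lie in $I$. This gives
\[
\rho_n^{a,b}(\bx;\by)=\sum_{m\ge0}\frac1{m!}\int_{I^m}J_{n+m}^{a,b}(\bx,\bw;\by,\bw)\,\dd\bw .
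\]
By Lemma~\ref{lem:local}, the $m$th term converges uniformly and is bounded by $K^{n+m}|I|^m/m!$. Hence $\rho_n^{a,b}$ converges uniformly on $I^n\times I^n$, and on this set
\begin{equation}\label{eq:ruelle}
|\rho_n^{a,b}|\le K^ne^{K|I|}.
\end{equation}
We noted after \eqref{eq:fk} that $\rho_n^{a,b}$ is continuous, so its limit $\rho_n$ is continuous too.

(ii) Periodicity follows from $\rho_n^{a+1,b+1}(\bx+1;\by+1)=\rho_n^{a,b}(\bx;\by)$. For a bounded Borel set $B\subset\R$, inclusion--exclusion gives
\begin{equation}\label{eq:void}
\mu(\omega\cap B=\emptyset)=1+\sum_{n\ge1}\frac{(-1)^n}{n!}\int_{B^n}\rho_n(\bx;\bx)\,\dd\bx .
\end{equation}
Indeed, this holds in finite volume, where the sum is finite, and \eqref{eq:ruelle} lets us pass to the limit.

The events $\{\omega\cap B=\emptyset\}$ are closed under finite intersections. They generate the Borel $\sigma$-algebra of $\Omega$, since the number of points in an interval is the limit of the number of occupied cells in finer and finer partitions. So their probabilities determine $\mu$. If all the functions $\bx\mapsto\rho_n(\bx;\bx)$ are invariant under a shift by $\theta$, then \eqref{eq:void} gives $\mu\circ\tau_\theta=\mu$. By Theorem~\ref{thm:points}, this forces $\theta\in\Z$.
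\end{proof}

\appendix

\section{The Gaussian loops}

Put $v=\sqrt{2\kappa}$. By Mehler's formula \cite{S}, the heat kernel of $-\frac12\frac{\dd^2}{\dd x^2}+\kappa x^2$ is
\[
k_t(x,y)=\sqrt{\frac v{2\pi\sinh vt}}\,\exp\Bigl(-\frac v4\Bigl[(x+y)^2\tanh\frac{vt}2+(x-y)^2\coth\frac{vt}2\Bigr]\Bigr).
\]
The Feynman--Kac formula for this operator gives $\nu_{xy}(E)=k_\beta(x,y)/c$. Since $\coth\ge\tanh$ on $(0,\infty)$, we obtain (G2) with $\alpha=\frac v2\tanh\frac{v\beta}2$.

A Gaussian integral gives $\int k_\beta(x,x)\,\dd x=c$, so $\nu$ is a probability measure. For $0<t_1<\dots<t_r<\beta$, the vector $(\eta(0),\eta(t_1),\dots,\eta(t_r))$ has, under $\nu$, the density
\[
c^{-1}k_{t_1}(x_0,x_1)\,k_{t_2-t_1}(x_1,x_2)\cdots k_{\beta-t_r}(x_r,x_0).
\]
This is a constant times the exponential of a negative definite quadratic form. As $\eta(\beta)=\eta(0)$, this proves (G1).

Finally, for $s<x<t$, a Brownian bridge from $x$ to $x$ stays in $(s,t)$ with positive probability. The measure $\nu_{xx}$ has a strictly positive density with respect to $W_{xx}$, so integrating over $x$ gives (G3).

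\begin{thebibliography}{AGL01}

\bibitem[AGL01]{AGL} M.~Aizenman, S.~Goldstein and J.~L.~Lebowitz, Bounded fluctuations and translation symmetry breaking in one-dimensional particle systems, \emph{J. Stat. Phys.} 103 (2001), 601--618.

\bibitem[AJJ10]{AJJ} M.~Aizenman, S.~Jansen and P.~Jung, Symmetry breaking in quasi-1D Coulomb systems, \emph{Ann. Henri Poincar\'e} 11 (2010), 1453--1485.

\bibitem[AM80]{AM} M.~Aizenman and Ph.~A.~Martin, Structure of Gibbs states of one dimensional Coulomb systems, \emph{Comm. Math. Phys.} 78 (1980), 99--116.

\bibitem[Bax63]{B} R.~J.~Baxter, Statistical mechanics of a one-dimensional Coulomb system with a uniform charge background, \emph{Proc. Cambridge Philos. Soc.} 59 (1963), 779--787.

\bibitem[BL75]{BL} H.~J.~Brascamp and E.~H.~Lieb, Some inequalities for Gaussian measures and the long-range order of the one-dimensional plasma, in \emph{Functional Integration and its Applications} (A.~M.~Arthurs, ed.), Clarendon Press, Oxford, 1975.

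\bibitem[CL20]{CL} D.~Chafa\"i and J.~Lehec, On Poincar\'e and logarithmic Sobolev inequalities for a class of singular Gibbs measures, in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2256, Springer, 2020.

\bibitem[CZ95]{CZ} K.~L.~Chung and Z.~Zhao, \emph{From Brownian Motion to Schr\"odinger's Equation}, Springer, 1995.

\bibitem[Duc18]{D} R.~Ducatez, Analysis of the one dimensional inhomogeneous Jellium model with the Birkhoff--Hopf theorem, arXiv:1806.07681.

\bibitem[EFP49]{EFP} P.~Erd\H{o}s, W.~Feller and H.~Pollard, A property of power series with positive coefficients, \emph{Bull. Amer. Math. Soc.} 55 (1949), 201--204.

\bibitem[Jan12]{J} S.~Jansen, Fermionic and bosonic Laughlin state on thick cylinders, \emph{J. Math. Phys.} 53 (2012), 123306; arXiv:1109.4022.

\bibitem[JJ14]{JJ} S.~Jansen and P.~Jung, Wigner crystallization in the quantum 1D jellium at all densities, \emph{Comm. Math. Phys.} 331 (2014), 1133--1154; arXiv:1306.6906.

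\bibitem[JLS09]{JLS} S.~Jansen, E.~H.~Lieb and R.~Seiler, Symmetry breaking in Laughlin's state on a cylinder, \emph{Comm. Math. Phys.} 285 (2009), 503--535; arXiv:0711.1467.

\bibitem[Koh61]{Ko} W.~Kohn, Cyclotron resonance and de Haas--van Alphen oscillations of an interacting electron gas, \emph{Phys. Rev.} 123 (1961), 1242--1244.

\bibitem[Kun74]{Ku} H.~Kunz, The one-dimensional classical electron gas, \emph{Ann. Physics} 85 (1974), 303--335.

\bibitem[Len61]{L} A.~Lenard, Exact statistical mechanics of a one-dimensional system with Coulomb forces, \emph{J. Math. Phys.} 2 (1961), 682--693.

\bibitem[Sim79]{S} B.~Simon, \emph{Functional Integration and Quantum Physics}, Academic Press, 1979.

\bibitem[Wig34]{W} E.~Wigner, On the interaction of electrons in metals, \emph{Phys. Rev.} 46 (1934), 1002--1011.

\end{thebibliography}

\end{document}
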